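\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0.3ex}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}

\title{Limits of space-time occupation measures without the uniform Kato condition, with applications to collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

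\begin{document}
\maketitle

\begin{abstract}
Noda proved that space-time occupation measures (STOMs) of Markov processes on varying spaces converge when the processes, heat kernels and smooth measures converge and a uniform Kato condition holds. We determine what happens without the last condition. The STOMs remain tight at positive times, and every limit is the sum of a STOM and a conditionally Poisson family of atoms on the limiting path. Under Hunt's hypothesis, this description of the limits needs no assumption on the smooth measures. We give a necessary and sufficient condition for convergence to any limit with Radon characteristics. In particular, the STOM of the limiting measure is obtained at positive times exactly when the Kato condition holds in measure.

We then address two problems on collisions raised by Noda. For the one-dimensional Bouchaud trap model with tail index $\beta\in(1,2)$, the collision measure needs a logarithmic correction, and its limit is a conditionally $\beta/2$-stable random measure that does not depend on the environment. For critical Galton--Watson trees, we prove convergence of the collision measure under finite variance, as conjectured, and in every stable domain of attraction.
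\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a positive continuous additive functional (PCAF) of a Markov process $X$, with Revuz measure $\mu$. The associated \emph{space-time occupation measure} (STOM) is
\[
\Pi^\mu(dy\,dt)\coloneqq\delta_{X_t}(dy)\,dA_t .
\]
Noda \cite{Noda} introduced this object to study collisions of random walks. His main theorem concerns processes $X_n$ on varying spaces with smooth measures $\mu_n$. It says that the STOMs converge if the processes, their heat kernels and the measures converge, and if the $\mu_n$ satisfy the local Kato condition uniformly in $n$. The last hypothesis controls the worst starting point. It is the difficult one in applications, and it fails in natural models.

Conditions on potentials that ensure convergence of PCAFs go back to Dynkin \cite[Chapter~6]{Dynkin}. See \cite{NodaCont,Ooi,Xu} for recent results on a fixed process, and \cite{KK} for sequences of Markov chains. In these works, as in \cite{Noda}, the limit is a function of the limiting path. On the other hand, extra randomness is known to appear in particular situations, such as the subordinator limits of \cite{TZ} and the collisions of planar walks on a logarithmic time scale \cite{NN}. The closest precedent for our approach is the work of Baxter, Dal Maso and Mosco \cite{BDM}; see also \cite{BC}. For a fixed Brownian motion, they describe the limits of the multiplicative functionals $e^{-A_n}$ through $\Gamma$-convergence of measures, a convergence which Dal Maso \cite{DM} characterized by capacities. The limits we obtain are Markov additive processes in the sense of \c{C}inlar \cite{Cinlar}.

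This paper makes three contributions.
\begin{enumerate}
\item We remove the uniform Kato condition and describe all limits of the STOMs.
\item We give necessary and sufficient conditions for convergence to a prescribed limit. These contain \cite[Theorem~1.3]{Noda} and its converse.
\item We find the scaling limits of collision measures for Bouchaud trap models and Galton--Watson trees in regimes left open in \cite{Noda}.
\end{enumerate}

\subsection{The framework}

Let $M$ be a metric space in which bounded closed sets are compact. Let $X$ be a conservative standard process on a closed set $S\subseteq M$. As in \cite{Noda}, we assume that there are a standard process $\check X$, a $\sigma$-finite measure $m$ and a finite, jointly continuous function $p$ satisfying the Chapman--Kolmogorov equation, such that
\[
P^x(X_t\in dy)=p(t,x,y)\,m(dy),\qquad P^y(\check X_t\in dx)=p(t,x,y)\,m(dx).
\]
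We write $r^\alpha(x,y)\coloneqq\int_0^\infty e^{-\alpha t}p(t,x,y)\,dt$ and $\cR^\alpha\mu(x)\coloneqq\int r^\alpha(x,y)\,\mu(dy)$. Let $X_n$ be processes of the same kind on closed sets $S_n\subseteq M$, with corresponding notation $P_n^x$, $p_n$, $m_n$, $\cR_n^\alpha$. The expression $x_n\to x$ always presupposes $x_n\in S_n$ and $x\in S$. The following is in force throughout Sections~\ref{sec:prelim}--\ref{sec:kato}, and in Theorems~\ref{thm:class}--\ref{thm:kato}.

\begin{assum}\label{ass}
The sets $S_n$ converge to $S$ in the Fell topology. Whenever $x_n\to x$, $y_n\to y$ and $t_n\to t>0$, we have $p_n(t_n,x_n,y_n)\to p(t,x,y)$, and $P_n^{x_n}(X_n\in\cdot)\to P^x(X\in\cdot)$ weakly for the $J_1$ topology.
\end{assum}

Let $\mu_n$ be a smooth Radon measure of $X_n$, with PCAF $A_n$ and STOM $\Pi_n$. Write $\mu_n^{(r)}$ for its restriction to the closed ball of radius $r$ about a fixed point of $M$. The Gromov--Hausdorff-type hypothesis of \cite[Theorem~1.3]{Noda} says that the spaces can be embedded in some $M$ so that Assumption~\ref{ass} holds and $\mu_n\to\mu$ vaguely; see \cite[Lemma~2.6 and Theorem~3.7]{Noda}. The other hypothesis of that theorem is the \emph{uniform Kato condition}
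\begin{equation}\label{eq:K}
\lim_{\alpha\to\infty}\limsup_{n\to\infty}\bigl\|\cR_n^\alpha\mu_n^{(r)}\bigr\|_\infty=0,\qquad\forall r>0.
\end{equation}

We say that $(X_n,\Pi_n)$ \emph{converges from $x_n\to x$} if its laws under $P_n^{x_n}$ converge weakly. Here paths carry the $J_1$ topology, and Radon measures on $M\times(0,\infty)$ carry the vague topology. A limit along a subsequence is called a \emph{limit point}. We say that the convergence holds \emph{up to time zero} if it holds in the finer topology of \cite{Noda}. That topology is defined on measures that are finite on each $M\times[0,T]$, and its test functions are the bounded continuous functions on $M\times[0,\infty)$ that vanish for large times.

\subsection{Main results}

We first describe the limits. The STOM $\Pi^\kappa$ can be defined for every $\sigma$-finite measure $\kappa$ that charges no semipolar set; see Section~\ref{sec:stom}.

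\begin{dfn}
A pair of \emph{characteristics} $(\nu,N)$ consists of measures $\nu$ on $S$ and $N$ on $S\times(0,\infty)$ such that $\kappa\coloneqq\nu+\int(1\wedge z)\,N(\cdot,dz)$ is $\sigma$-finite and charges no semipolar set. The pair is \emph{Radon} if $\kappa$ is. Write $N(dy,dz)=\kappa(dy)N_y(dz)$. Given $X$, let $(y_i,t_i,z_i)_i$ be a Poisson process with intensity $\Pi^\kappa(dy\,dt)N_y(dz)$, and set
\[
\Xi^{\nu,N}\coloneqq\Pi^\nu+\sum_i z_i\,\delta_{(y_i,t_i)}.
\]
We write $\Pi_n\Rightarrow\Xi^{\nu,N}$ if, from every $x_n\to x$, the pair $(X_n,\Pi_n)$ converges to $(X,\Xi^{\nu,N})$ under $P^x$.
\end{dfn}

Recall \emph{Hunt's hypothesis}: every semipolar set is polar. It holds for symmetric processes.

\begin{thm}\label{thm:class}\leavevmode
\begin{enumerate}
\item Suppose that $\mu_n\to\mu$ vaguely and that $\mu$ charges no semipolar set. Then every subsequence has a further subsequence along which $\Pi_n\Rightarrow\Xi^{\nu,N}$, for some characteristics satisfying
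\[
\nu+\int z\,N(\cdot,dz)\le\mu .
\]
\item Suppose that $X$ satisfies Hunt's hypothesis, and let the $\mu_n$ be arbitrary. Then every limit point of $(X_n,\Pi_n)$ from any $x_n\to x$ has the law of $(X,\Xi^{\nu,N})$ under $P^x$, for some characteristics $(\nu,N)$.
\end{enumerate}
\end{thm}

To identify the limit, let $\ee_\alpha$ be an independent exponential time of rate $\alpha$. For $f\in C_c^+(M)$ define the measures
\begin{align}
\Gamma_n^\alpha f(dy)&\coloneqq E_n^y\Bigl[\exp\Bigl(-\int_0^{\ee_\alpha}f(X_n(t))\,dA_n(t)\Bigr)\Bigr]f(y)\,\mu_n(dy),\\
\Gamma f(dy)&\coloneqq f(y)\,\nu(dy)+\int_{(0,\infty)}\bigl(1-e^{-zf(y)}\bigr)N(dy,dz).
\end{align}
The first is the analogue of the capacitary measure in \cite{DM}.

\begin{thm}\label{thm:crit}
Let $(\nu,N)$ be Radon characteristics, and let the $\mu_n$ be arbitrary. Then $\Pi_n\Rightarrow\Xi^{\nu,N}$ if and only if
\begin{equation}\label{eq:crit}
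\lim_{\alpha\to\infty}\limsup_{n\to\infty}\Bigl|\int g\,d\Gamma_n^\alpha f-\int g\,d\Gamma f\Bigr|=0,\qquad\forall f,g\in C_c^+(M).
\end{equation}
\end{thm}

The case $N=0$ leads to the sharp form of Noda's theorem.

\begin{thm}\label{thm:kato}
Suppose that $\mu_n\to\mu$ vaguely and that $\mu$ charges no semipolar set.
\begin{enumerate}
\item We have $\Pi_n\Rightarrow\Pi^\mu$ if and only if
\begin{equation}\label{eq:Kbar}
\lim_{\alpha\to\infty}\limsup_{n\to\infty}\int\bigl(1\wedge\cR_n^\alpha\mu_n^{(r)}\bigr)\,d\mu_n^{(r)}=0,\qquad\forall r>0.
\end{equation}
\item This convergence holds up to time zero from every $x_n\to x$ if and only if \eqref{eq:K} holds.
\end{enumerate}
\end{thm}

Thus the only role of the supremum in \eqref{eq:K} is to exclude an atom at time zero.

\begin{exm}
Let $S_n=\{0,1/n\}$ and $S=\{0\}$. Let $X_n$ jump from $0$ at rate $q_n\in\{1,1/n\}$ and return at rate $n$. Assumption~\ref{ass} holds with $m_n=\delta_0+(q_n/n)\delta_{1/n}$. If $\mu_n=\lambda_n\delta_{1/n}$, each visit to $1/n$ adds to $A_n$ an exponential variable of mean $\lambda_n/q_n$. For $\lambda_n=q_n=1$ the limit is compound Poisson. For $\lambda_n=1$ and $q_n=1/n$ it is zero, although $\mu_n\to\delta_0$. For $\lambda_n=q_n=1/n$, condition \eqref{eq:Kbar} holds and \eqref{eq:K} fails.
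\end{exm}

\begin{rem}
We give no convergence criterion for limits with non-Radon characteristics. By Theorem~\ref{thm:class}(i), such limits do not occur in the setting of \cite{Noda}. We also keep to the $J_1$ topology of \cite[Theorem~1.3]{Noda}, and do not treat its variant for the $L^0$ topology.
\end{rem}

\noindent\textbf{Sketch of the proofs.}
Let $(X,\Xi)$ be a limit point. Convergence of the heat kernels implies that $\Xi$ has independent increments given $X$. Hence $Z(I)\coloneqq E[\exp(-\int_{M\times I}f\,d\Xi)\mid X]$ is multiplicative in the interval $I$. We compute $-\log Z$ as the limit of the sums $\sum_I(1-Z(I))$ over fine partitions. Before the limit in $n$ is taken, each term of such a sum is a first moment of $\Pi_n$ with an exponential weight. The Revuz formula expresses it through the measures in \eqref{eq:crit}. No second moment is needed, and this is why bounds on potentials can be dispensed with.

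\subsection{Applications to collisions}

The collision measure of two independent processes is a STOM of the pair whose smooth measure lies on the diagonal. We identify the diagonal with the state space.

\medskip
\textbf{The Bouchaud trap model.}
Let $(\tau_x)_{x\in\mathbb Z}$ be i.i.d.\ with values in $[1,\infty)$. Assume that
\[
\psi(b)\coloneqq\mathbf E\bigl[\tau_0^2/(b^2+\tau_0^2)\bigr]
\]
is regularly varying at infinity with index $-\beta$, where $\beta\in(1,2]$. This holds if the tail of $\tau_0$ is regularly varying with index $-\beta$, and it holds with $\beta=2$ if $\mathbf E\tau_0^2<\infty$. Put $\bar\tau\coloneqq\mathbf E\tau_0$, and define $\ell_n,b_n,c_n$ by
\[
\ell_n=\frac{(1-1/\beta)\log n}{2\pi\bar\tau},\qquad n\psi(b_n)=\ell_n,\qquad c_n=b_n^2\,\ell_n .
\]
Given $\tau$, let $Y^1,Y^2$ be independent walks from $0$ that jump from $x$ to each neighbour at rate $1/\tau_x$. Set $X_n^i(t)\coloneqq Y^i(n^2t)/n$ and
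\[
\Pi_n(dy\,dt)\coloneqq n^2c_n^{-1}\,\one_{\{X_n^1(t)=X_n^2(t)\}}\,\delta_{X_n^1(t)}(dy)\,dt .
\]
Let $X^1,X^2$ be independent Brownian motions from $0$, with generator $\bar\tau^{-1}d^2/dy^2$ and reference measure $\bar\tau\Leb$. Let $\mathcal C$ be their collision measure associated with $\Leb$. Formally, $\mathcal C(dy\,dt)=\bar\tau^{-2}\delta_y(X_t^1)\delta_y(X_t^2)\,dy\,dt$.

\begin{thm}\label{thm:btm}
The quenched law of $(X_n^1,X_n^2,\Pi_n)$ converges in probability, up to time zero, to the law of $(X^1,X^2,\Xi)$, where
\[
E\Bigl[\exp\Bigl(-\int F\,d\Xi\Bigr)\Bigm|X^1,X^2\Bigr]=\exp\Bigl(-\int F^{\beta/2}\,d\mathcal C\Bigr)\qquad\text{for all Borel }F\ge0.
\]
\end{thm}

Suppose that $\mathbf P(\tau_0>u)=u^{-\beta}$ with $\beta<2$. The measures $n^{-2/\beta}\sum_x\tau_x^2\delta_{x/n}$ converge in law to an atomic measure. It was suggested in \cite[Section~1.3]{Noda} that collisions retain this inhomogeneity, with the uniform Kato condition left open. Since
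\[
c_n\asymp n^{2/\beta}(\log n)^{1-2/\beta}=o(n^{2/\beta}),
\]
the collision measure vanishes under that normalization, and the condition fails. The true limit is atomic, but its law does not depend on the environment.

\medskip
\textbf{Critical Galton--Watson trees.}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with a critical aperiodic offspring law. Assume that $(\xi_1+\dots+\xi_n-n)/B_n$ converges to a non-degenerate stable law of index $\beta\in(1,2]$. Let $T_n$ be the Galton--Watson tree conditioned to have $n$ vertices. Equip it with $B_n/n$ times the graph metric, and with the measures
\[
m_n(\{y\})\coloneqq\deg(y)/n,\qquad w_n(\{y\})\coloneqq\deg(y)^2/B_n^2 .
\]
These objects converge in law to $(\mathcal T,m,w)$, where $\mathcal T$ is the $\beta$-stable tree and $m$ is twice its mass measure (see Section~\ref{sec:gw}). If $\beta=2$, then $w$ is a constant multiple of $m$. If $\beta<2$, then $w$ is purely atomic and is carried by the branch points. Let $X_n^1,X_n^2$ be independent simple random walks on $T_n$ that jump at rate $n^2/B_n$, and put
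\[
\Pi_n(dy\,dt)\coloneqq(n/B_n)^2\,\one_{\{X_n^1(t)=X_n^2(t)\}}\,\delta_{X_n^1(t)}(dy)\,dt .
\]

\begin{thm}\label{thm:gw}
Let $X^1,X^2$ be independent Brownian motions on $(\mathcal T,m)$. Almost surely, $w$ placed on the diagonal belongs to the local Kato class of $(X^1,X^2)$. The quenched laws of $(X_n^1,X_n^2,\Pi_n)$, as functions of the starting points, converge in distribution to those of $(X^1,X^2,\Pi^w)$. The convergence is joint with the trees and holds up to time zero, in the Gromov--Hausdorff-type topology of \cite[Theorem~9.8]{Noda}.
\end{thm}

This was proved in \cite[Theorem~9.24]{Noda} under a moment of order $3+\varepsilon$. The remark following that theorem conjectures the finite-variance case, and predicts that collisions concentrate on vertices of large degree for heavy tails.

\subsection{Organization and notation}

Section~\ref{sec:prelim} contains preliminaries. Theorems~\ref{thm:class} and~\ref{thm:crit} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:kato} in Section~\ref{sec:kato}. Sections~\ref{sec:btm} and~\ref{sec:gw} treat the two applications.

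For a measure $\Xi$ on $M\times(0,\infty)$ we write $\Xi(f,I)\coloneqq\int_{M\times I}f(y)\,\Xi(dy\,dt)$ and $\Xi(I)\coloneqq\Xi(M\times I)$. We put $A_n^f(I)\coloneqq\Pi_n(f,I)$ and $A_n^f(t)\coloneqq A_n^f((0,t])$. A \emph{dyadic interval} is an interval $(a,b]$ with dyadic rational endpoints $0<a<b$. The letters $c,C$ denote positive constants that may change from line to line.

We fix a countable set $\cD\subseteq C_c^+(M)$ with three properties. It is closed under multiplication by positive rationals. For each compact set it contains a function equal to $1$ there. Every $f\in C_c^+(M)$ is a uniform limit of members of $\cD$ supported in a common compact set. The set $\cD$ may be chosen to contain any given function.

\section{Preliminaries}\label{sec:prelim}

In this section we extend the definition of STOMs and compare potentials with exponential functionals. We refer to \cite{BG} and \cite[Section~4]{Noda} for background.

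\subsection{STOMs of $\sigma$-finite measures}\label{sec:stom}

For a smooth measure $\mu$ and a bounded Borel function $h\ge0$, the Revuz correspondence gives
\begin{equation}\label{eq:revuz}
E^x[\Pi^\mu(dy\,dt)]=p(t,x,y)\,\mu(dy)\,dt,\qquad\Pi^{h\mu}=h\,\Pi^\mu .
\end{equation}
In the expectation of an integral against $dA_s$, a functional of the path after time $s$ may be replaced by its expectation under $P^{X_s}$. A finite measure with bounded $1$-potential that charges no semipolar set is smooth. The processes $X$ and $\check X$ have the same semipolar sets \cite[VI.1.19]{BG}. The next lemma is classical.

\begin{lem}\label{lem:decomp}
Let $\kappa$ be a finite measure that charges no semipolar set. There are increasing Borel sets $F_k$ with $\kappa(S\setminus F_k)\to0$ and $\cR^1(\kappa|_{F_k})\le k$. The same holds for the dual process.
\end{lem}

\begin{proof}
The function $v\coloneqq\cR^1\kappa$ is $1$-excessive and $m$-integrable, so $\{v=\infty\}$ is polar. Let $F_k\coloneqq\{v\le k\}$, and let $\sigma$ be its hitting time. Outside a semipolar set, every point $y\in F_k$ is coregular for $F_k$. For such $y$, Hunt's switching identity \cite[VI.1.16]{BG} reads $r^1(x,y)=E^x[e^{-\sigma}r^1(X_\sigma,y)]$. Since $F_k$ is finely closed, integration gives $\cR^1(\kappa|_{F_k})(x)\le E^x[e^{-\sigma}v(X_\sigma)]\le k$. Conservativeness was not used, so the proof applies to $\check X$.
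\end{proof}

Consequently, a $\sigma$-finite measure $\kappa$ that charges no semipolar set is a countable sum of mutually singular finite smooth measures $\kappa_j$. We set $\Pi^\kappa\coloneqq\sum_j\Pi^{\kappa_j}$. By taking common refinements, one sees that this does not depend on the decomposition. The measure $\Pi^\kappa$ satisfies \eqref{eq:revuz}, is carried by the graph of $X$, and has no atoms. If $\kappa$ is Radon, then so is $\Pi^\kappa$ on $M\times(0,\infty)$, by \eqref{eq:revuz}.

For $f_j\in C_c^+(M)$ and disjoint intervals $I_j$, the exponential formula for Poisson processes gives
\begin{equation}\label{eq:laplace}
E^x\Bigl[\exp\Bigl(-\sum_j\Xi^{\nu,N}(f_j,I_j)\Bigr)\Bigm|X\Bigr]=\exp\Bigl(-\sum_j\Pi^{\Gamma f_j}(I_j)\Bigr).
\end{equation}
These identities for $f_j\in\cD$ and dyadic $I_j$ determine the law of $(X,\Xi^{\nu,N})$.

\subsection{Potentials and exponential functionals}

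\begin{lem}\label{lem:pot}
Let $\eta$ be a finite smooth measure with PCAF $A$, and put $u(y)\coloneqq E^y[1-e^{-A(\ee_\alpha)}]$. Then $u=\cR^\alpha((1-u)\eta)$, and
\[
\int u\,d\eta\le\int(1\wedge\cR^\alpha\eta)\,d\eta\le2\int u\,d\eta .
\]
\end{lem}

\begin{proof}
Since $A$ is continuous, $1-e^{-A_t}=\int_0^te^{-(A_t-A_s)}\,dA_s$. Taking $t=\ee_\alpha$ gives
\[
u(y)=E^y\int_0^\infty e^{-\alpha s}(1-u(X_s))\,dA_s=\cR^\alpha((1-u)\eta)(y).
\]
This also proves the first inequality.

For the second, Lemma~\ref{lem:decomp} and monotone convergence allow us to assume that $\eta$ is smooth for $\check X$ as well. The corresponding function $\check u$ takes values in $[0,1]$ and satisfies $\check u(y)=\int(1-\check u(x))\,r^\alpha(x,y)\,\eta(dx)$. By Fubini's theorem,
\[
\int(1-\check u)\,u\,d\eta=\int\check u\,(1-u)\,d\eta,\qquad\int(1-\check u)\,\cR^\alpha\eta\,d\eta=\int\check u\,d\eta .
\]
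The first identity says that $\int u\,d\eta=\int\check u\,d\eta$. It remains to integrate the inequality $1\wedge\cR^\alpha\eta\le\check u+(1-\check u)\cR^\alpha\eta$.
\end{proof}

\subsection{Continuous convergence}

We say that $h_n\to h$ \emph{continuously} if $h_n(x_n)\to h(x)$ whenever $x_n\to x$, and similarly for functions of space and time. By Fell convergence, any convergent subsequence of points of $S_n$ can be completed to a sequence $x_n\to x$. Hence continuous convergence and Assumption~\ref{ass} pass to subsequences. Also, $p_n$ is bounded on compact subsets of $(0,\infty)\times M\times M$, uniformly in $n$. We use the extended continuous mapping theorem without comment, together with the fact that $X$ is almost surely continuous at each fixed time.

Finally, put $U_x\coloneqq\{y\in S: p(t,x,y)>0\text{ for some }t>0\}$. These open sets cover $S$, because $\check X$ has a positive lifetime from every starting point.

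\section{Limits of STOMs}\label{sec:main}

We first reduce the description of a limit point to a formula for one conditional Laplace transform. We then prove this formula by a first-moment computation.

\subsection{Conditional independence}

\begin{lem}\label{lem:indep}
Let $(X,\Xi)$ be a limit point from $x_n\to x$, and let $t>0$. Given $X$, the restrictions of $\Xi$ to $M\times(0,t)$ and to $M\times(t,\infty)$ are independent.
\end{lem}

\begin{proof}
Consider functionals $\exp(-\int F\,d\Xi)\prod_jg_j(X_{t_j})$, where $F\ge0$ is continuous with compact support and the $g_j$ are continuous with values in $[0,1]$. Let $Z^-$ be such a functional with $F$ supported in $M\times(0,t)$ and $t_j\le t$. Let $Z^+$ be one that involves only times after $t+\varepsilon$, for some $\varepsilon>0$. Write $Z_n^\pm$ for the same functionals of $(X_n,\Pi_n)$. By the Markov property,
\[
E_n^{x_n}[Z_n^-Z_n^+]=E_n^{x_n}[Z_n^-H_n(X_n(t))],\qquad H_n(y)=\int p_n(\varepsilon,y,z)h_n(z)\,m_n(dz),
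\]
for some $0\le h_n\le1$. If $y_n\to y$ and $y_n'\to y$, then
\[
H_n(y_n)-H_n(y_n')\le E_n^{y_n}\Bigl[\Bigl(1-\frac{p_n(\varepsilon,y_n',X_n(\varepsilon))}{p_n(\varepsilon,y_n,X_n(\varepsilon))}\Bigr)^+\Bigr]\longrightarrow0,
\]
since $p(\varepsilon,y,X_\varepsilon)>0$ almost surely under $P^y$. So the $H_n$ are asymptotically equicontinuous. By a diagonal argument, they converge continuously to some $H$ along a further subsequence. It follows that $E[Z^-Z^+]=E[Z^-H(X_t)]$ for every $Z^-$.

By the monotone class theorem, the past and the future of $(X,\Xi)$ at time $t$ are independent given $X_t$. They remain so if we also condition on $(X_s)_{s\le t}$, which belongs to the past, and on $(X_s)_{s>t}$, which belongs to the future.
\end{proof}

\begin{lem}\label{lem:LK}
Let $(X,\Xi)$ be a limit point from $x_n\to x$. Suppose that for each $f\in\cD$ there is a $\sigma$-finite measure $\gamma^f$, charging no semipolar set, such that
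\begin{equation}\label{eq:Z}
E\bigl[e^{-\Xi(f,J)}\bigm|X\bigr]=e^{-\Pi^{\gamma^f}(J)}\qquad\text{for all dyadic intervals }J.
\end{equation}
Then there are characteristics $(\nu,N)$ with $\Gamma f=\gamma^f$ on $U_x$ for all $f\in\cD$. For any such characteristics, $(X,\Xi)$ has the law of $(X,\Xi^{\nu,N})$ under $P^x$.
\end{lem}

\begin{proof}
We work under a regular conditional law given $X$. By \eqref{eq:Z}, $\Pi^{\gamma^f}(J)$ is finite. As $\Pi^{\gamma^f}$ has no atoms, \eqref{eq:Z} then shows that $\Xi$ charges no fixed time. In particular, it charges no jump time of $X$. By $J_1$ convergence, $\Xi$ is carried by the closure of the graph of $X$, and hence by the graph itself.

By Lemma~\ref{lem:indep}, the time marginal of $\Xi$ has independent increments. It is therefore the sum of a deterministic measure and a Poisson family of atoms \cite{Kingman}. Lift these to the graph. We obtain a measure $D(dy\,dt)$ and an intensity $L(dy\,dt\,dz)$. They are measurable in $X$, being the conditional means of the diffuse part of $\Xi$ and of its point process of atoms. By \eqref{eq:Z},
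\[
f(y)\,D(dy\,dt)+\int\bigl(1-e^{-zf(y)}\bigr)L(dy\,dt\,dz)=\Pi^{\gamma^f}(dy\,dt),
\]
because both sides are carried by the graph and have the same time marginal.

Partition $U_x$ into countably many Borel sets, on each of which $q_J(y)\coloneqq\int_Jp(t,x,y)\,dt$ is positive for a fixed dyadic $J$. On such a set put
\[
\nu(dy)\coloneqq q_J(y)^{-1}E[D(dy\times J)],\qquad N(dy,dz)\coloneqq q_J(y)^{-1}E[L(dy\times J\times dz)].
\]
Taking expectations and using \eqref{eq:revuz} gives $\Gamma f=\gamma^f$ on $U_x$. Since $\kappa\le2\gamma^f$ on $\{f=1\}$, the pair $(\nu,N)$ is a pair of characteristics. Under $P^x$, a STOM depends only on the restriction of its measure to $U_x$. The last assertion thus follows from \eqref{eq:laplace}, \eqref{eq:Z} and Lemma~\ref{lem:indep}.
\end{proof}

\subsection{Tightness and a first-moment formula}

For $v>0$ put $\gamma^f_{n,v}(dy)\coloneqq E_n^y[e^{-A_n^f(v)}]\,f(y)\,\mu_n(dy)$. This measure decreases in $v$, and $\Gamma_n^\alpha f=\int_0^\infty\alpha e^{-\alpha v}\gamma^f_{n,v}\,dv$. Hence $\Gamma_n^\alpha f$ increases in $\alpha$, and
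\begin{equation}\label{eq:compare}
\tfrac13\,\Gamma_n^{1/\delta}f(M)\le\frac1\delta\int_0^\delta\gamma^f_{n,v}(M)\,dv\le3\,\Gamma_n^{1/\delta}f(M).
\end{equation}
For $I=(s_I,t_I]$ we have $1-e^{-A_n^f(I)}=\int_Ie^{-A_n^f((s,t_I])}A_n^f(ds)$. So \eqref{eq:revuz} gives
\begin{equation}\label{eq:basic}
E_n^x\bigl[1-e^{-A_n^f(I)}\bigr]=\int_I\int p_n(s,x,y)\,\gamma^f_{n,t_I-s}(dy)\,ds .
\end{equation}
Set $\mathfrak c(f)\coloneqq\lim_{\alpha\to\infty}\limsup_n\Gamma_n^\alpha f(M)$. If $x_n\to x$ and $I\subseteq[a,b]\subseteq(0,\infty)$, then
\begin{equation}\label{eq:upper}
\limsup_nE_n^{x_n}\bigl[1-e^{-A_n^f(I)}\bigr]\le C\,|I|\,\mathfrak c(f),
\end{equation}
where $C$ depends only on $x,a,b$ and $\supp f$.

There is also a reverse bound. Since the sets $U_x$ cover $S$, we can find finitely many pairs $(x^j,t_j)$ and $\delta_0\in(0,1]$ such that $\sum_jp(t_j+s,x^j,y)>0$ for $s\in[0,\delta_0]$ and $y\in S\cap\supp f$. Choose $x_n^j\to x^j$. For large $n$ and $\delta\le\delta_0$, \eqref{eq:basic} gives
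\begin{equation}\label{eq:lower}
\int_0^\delta\gamma^f_{n,v}(M)\,dv\le C\sum_jE_n^{x_n^j}\bigl[1-e^{-A_n^f((t_j,t_j+\delta])}\bigr].
\end{equation}
All the choices here depend on $f$ only through its support.

In the rest of this subsection we assume that
\begin{equation}\label{eq:T}
\lim_{L\to\infty}\mathfrak c(f/L)=0,\qquad\forall f\in\cD .
\end{equation}
This implies $\mathfrak c(f)<\infty$, since $\mathfrak c(f)\le L\,\mathfrak c(f/L)$ for $L\ge1$. It holds whenever $\sup_n\mu_n(K)<\infty$ for all compact $K$, since $\Gamma_n^\alpha f\le f\mu_n$.

\begin{lem}\label{lem:tight}\leavevmode
\begin{enumerate}
\item The pairs $(X_n,\Pi_n)$ are tight from every $x_n\to x$. Every limit point satisfies $\Xi(\{t\})=0$ almost surely, for each $t>0$.
\item Every subsequence has a further subsequence, which we call \emph{regular}, along which $\gamma^f_{n,v}$ converges weakly to some $\gamma^f_v$ for all $f\in\cD$ and rational $v>0$. As $v\downarrow0$, the measures $\gamma_v^f$ increase to a finite measure $\gamma^f$. Along this subsequence, for $\delta>0$ and $g\in C_c^+(M)$,
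\begin{gather}
\limsup_n\int_0^\delta\gamma^f_{n,v}(M)\,dv\le\delta\,\gamma^f(M),\label{eq:reg1}\\
\lim_{\alpha\to\infty}\limsup_n\Bigl|\int g\,d\Gamma_n^\alpha f-\int g\,d\gamma^f\Bigr|=0.\label{eq:reg2}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Applying \eqref{eq:upper} to $f/L$ gives
\begin{equation}\label{eq:tail}
\limsup_nP_n^{x_n}(A_n^f(I)>L)\le2C\,|I|\,\mathfrak c(f/L),
\end{equation}
which proves tightness. The second claim follows from \eqref{eq:upper} for short intervals around $t$.

(ii) By \eqref{eq:compare} and monotonicity, $\limsup_n\gamma^f_{n,v}(M)\le3\mathfrak c(f)$ for each $v$. All these measures are carried by $\supp f$, so the subsequence exists and $\gamma^f$ is finite. For rational $\varepsilon>0$, the range $v\le\varepsilon$ contributes at most $3\varepsilon\,\mathfrak c(f)$ to $\limsup_n\int\gamma^f_{n,v}(M)\,dv$. For $v\ge\varepsilon$ we have $\gamma^f_{n,v}\le\gamma^f_{n,\varepsilon}\to\gamma^f_\varepsilon\le\gamma^f$. Letting $\varepsilon\to0$ gives \eqref{eq:reg1}, and also $\limsup_n\int g\,d\Gamma_n^\alpha f\le\int g\,d\gamma^f$. The lower bound in \eqref{eq:reg2} follows from $\Gamma_n^\alpha f\ge(1-e^{-\alpha v})\gamma^f_{n,v}$.
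\end{proof}

By part (i), the variables $A_n^f(I)$ converge to $\Xi(f,I)$ jointly with the paths, along any subsequence that defines a limit point.

Fix a dyadic interval $J=(a,b]$. For large $k$, let $\cI_k$ be its partition into intervals $I=(s_I,t_I]$ of length $2^{-k}$. The next lemma is the main computation.

\begin{lem}\label{lem:camp}
Work along a regular subsequence, and let $f\in\cD$ and $x_n\to x$. Let $G(X)=\prod_jg_j(X_{t_j})$ be a finite product, with $t_j\le a$ and $g_j\in C_c^+(M)$, $g_j\le1$. Put
\[
u(s,y)\coloneqq E^x[G(X)\,p(s-t_*,X_{t_*},y)],\qquad s\in J,
\]
where $t_*\coloneqq\max_jt_j$, and $t_*\coloneqq0$ for the empty product. Let $h_n\colon[a,b]\times S_n\to[0,1]$ be Borel functions converging continuously to $h$. Then
\[
\lim_{k\to\infty}\limsup_n\biggl|E_n^{x_n}\Bigl[G(X_n)\sum_{I\in\cI_k}\bigl(1-e^{-A_n^f(I)}\bigr)h_n(t_I,X_n(t_I))\Bigr]-\int_J\int uh\,d\gamma^f\,ds\biggr|=0 .
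\]
\end{lem}

\begin{proof}
Write $A=A_n^f$ and $\delta=2^{-k}$. Let $\omega_n(\delta)$ be the supremum of
\[
E_n^y\,\bigl|h_n(t,X_n(t-s))-h_n(s,y)\bigr|
\]
over $y\in S_n\cap\supp f$ and $a\le s\le t\le b$ with $t-s\le\delta$. Then $\lim_{\delta\to0}\limsup_n\omega_n(\delta)=0$. Indeed, by compactness it suffices to consider subsequences with $y_n\to y$ and $s_n,t_n\to s$, and then $X_n(t_n-s_n)\to y$ in probability under $P_n^{y_n}$.

Write $1-e^{-A(I)}=\int_Ie^{-A((s,t_I])}A(ds)$, and replace $h_n(t_I,X_n(t_I))$ by $h_n(s,X_n(s))$ inside this integral. The error is always at most $1$. On $\{A(I)\le L\}$ we have $e^{-A((s,t_I])}\le e^Le^{-A((s_I,s])}$, and the last weight is adapted. By the Markov property at time $s$, the expected error is therefore at most
\[
P_n^{x_n}(A(I)>L)+e^L\omega_n(\delta)\,E_n^{x_n}\bigl[1-e^{-A(I)}\bigr].
\]
Sum over $I\in\cI_k$ and use \eqref{eq:upper} and \eqref{eq:tail}. By \eqref{eq:T}, the total error vanishes as $n\to\infty$, then $k\to\infty$, then $L\to\infty$.

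After this replacement, the Markov property at $t_*$ and \eqref{eq:revuz} turn the expectation into
\[
\sum_{I\in\cI_k}\int_I\int u_n(s,y)h_n(s,y)\,\gamma^f_{n,t_I-s}(dy)\,ds,
\]
where $u_n$ is defined like $u$. We have $u_n(s,y)\le p_n(s,x_n,y)\le C$ for $s\in J$ and $y\in\supp f$. For each $s\in J$, $u_n(s,\cdot)\to u(s,\cdot)$ continuously, because the $g_j$ have compact support. Replace $\gamma^f_{n,t_I-s}$ by the smaller measure $\gamma^f_{n,\delta}$. By \eqref{eq:reg1}, this changes the sum by at most $C(\gamma^f(M)-\gamma^f_\delta(M))+o(1)$. The resulting expression converges to $\int_J\int uh\,d\gamma^f_\delta\,ds$. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{prop}\label{prop:ident}
Work along a regular subsequence, and let $f\in\cD$. Then $\gamma^f$ charges no polar set. If it charges no semipolar set, then every limit point satisfies \eqref{eq:Z} for this $f$.
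\end{prop}

\begin{proof}
Let $(X,\Xi)$ be a limit point from $x_n\to x$. The sums $\sum_{I\in\cI_k}(1-e^{-\Xi(f,I)})$ increase in $k$. Their limit $W$ is integrable by \eqref{eq:upper}.

Let $K$ be a compact polar set, and let $g\in C_c^+(M)$ satisfy $\one_K\le g\le1$. Lemma~\ref{lem:camp} with $G=1$ and $h_n=g$ gives
\[
\int_J\int_Kp(s,x,y)\,\gamma^f(dy)\,ds\le E\Bigl[W\sup_{t\in J}g(X_t)\Bigr].
\]
By quasi-left-continuity, $X$ stays at a positive distance from $K$ during $[a,b]$, almost surely. Hence the right-hand side tends to zero as $\supp g$ shrinks to $K$. Since $x$ and $J$ are arbitrary, $\gamma^f(K)=0$. The first assertion follows by inner regularity.

Now suppose that $\gamma^f$ charges no semipolar set. Let $\Phi=\prod_jg_j(X_{t_j})$, with $g_j$ as in Lemma~\ref{lem:camp} and arbitrary dyadic times $t_j$. We claim that
\begin{equation}\label{eq:campbell}
E[\Phi\,W]=E\bigl[\Phi\,\Pi^{\gamma^f}(J)\bigr].
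\end{equation}
Both sides are additive in $J$, so we may assume that no $t_j$ lies in $(a,b)$. Let $G$ be the product of the factors with $t_j\le a$, and put
\[
h_n(s,y)\coloneqq E_n^y\prod_{j:\,t_j\ge b}g_j(X_n(t_j-s)).
\]
By Assumption~\ref{ass}, $h_n$ converges continuously to the corresponding function $h$. The Markov property at the times $t_I$ and Lemma~\ref{lem:camp} show that the left-hand side of \eqref{eq:campbell} equals $\int_J\int uh\,d\gamma^f\,ds$. By \eqref{eq:revuz} and the Markov property, so does the right-hand side. This proves the claim, and hence $E[W\mid X]=\Pi^{\gamma^f}(J)$.

Put $Z(I)\coloneqq E[e^{-\Xi(f,I)}\mid X]$. We have shown that
\[
\sum_{I\in\cI_k}(1-Z(I))\uparrow\Pi^{\gamma^f}(J)\qquad\text{almost surely.}
\]
Applied to each $I\in\cI_k$, this gives $1-Z(I)\le\Pi^{\gamma^f}(I)$. As $\Pi^{\gamma^f}$ has no atoms, $\max_{I\in\cI_k}(1-Z(I))\to0$. Lemma~\ref{lem:indep} now yields $Z(J)=\prod_{I\in\cI_k}Z(I)\to e^{-\Pi^{\gamma^f}(J)}$.
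\end{proof}

\subsection{Proofs of Theorems~\ref{thm:class} and~\ref{thm:crit}}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
Condition \eqref{eq:T} holds, so we may pass to a regular subsequence. Since $\gamma^f\le f\mu$, Proposition~\ref{prop:ident} and Lemma~\ref{lem:LK} apply from every starting point. Cover $S$ by countably many sets $U_x$, and patch the resulting characteristics along a Borel partition. This gives one pair $(\nu,N)$ with $\Gamma f=\gamma^f$ on $S$ for all $f\in\cD$. By tightness and Lemma~\ref{lem:LK}, $\Pi_n\Rightarrow\Xi^{\nu,N}$. Finally, $L\,\Gamma(f/L)\le f\mu$ for $L\in\mathbb N$. Letting $L\to\infty$ gives the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
Pass to a subsequence that converges to $(X,\Xi)$, and fix $f\in\cD$. We verify \eqref{eq:Z} by truncation. Put
\[
F_{n,k}\coloneqq\{y:E_n^y[e^{-A_n^f(1)}]\ge1/k\},\qquad\mu_{n,k}\coloneqq\one_{F_{n,k}}f\mu_n,
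\]
and let $A_{n,k}$ be the PCAF of $\mu_{n,k}$. By \eqref{eq:lower}, $\mu_{n,k}(M)\le k\,\gamma^f_{n,1}(M)\le Ck$ for large $n$. So for each $k$ the sequence $(\mu_{n,k})_n$ satisfies \eqref{eq:T}. Choose a subsequence that is regular for all $k$. Apply Proposition~\ref{prop:ident} with a member of $\cD$ equal to $1$ on $\supp f$, and use Hunt's hypothesis. We obtain finite measures $\gamma_k$, charging no semipolar set, such that
\begin{equation}\label{eq:trunc}
E_n^{x_n}\bigl[\Phi(X_n)e^{-A_{n,k}(J)}\bigr]\to E^x\bigl[\Phi(X)e^{-\Pi^{\gamma_k}(J)}\bigr]
\end{equation}
for all bounded continuous $\Phi$ and dyadic $J=(a,b]$. Since $A_{n,k}$ increases in $k$, so does $\Pi^{\gamma_k}$. By \eqref{eq:revuz}, the measures $\gamma_k|_{U_x}$ increase to a measure $\gamma^f$.

Let $D_{n,k}\coloneqq A_n^f(J)-A_{n,k}(J)$. The Markov property gives
\[
E_n^{x_n}\bigl[D_{n,k}\,e^{-A_n^f((a,b+1])}\bigr]\le E_n^{x_n}\int_J\one_{F_{n,k}^c}(X_n(s))\,e^{-A_n^f((a,s])}e^{-A_n^f((s,s+1])}A_n^f(ds)\le\frac1k .
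\]
The variables $A_n^f((a,b+1])$ are tight. Hence $D_{n,k}\to0$ in probability as $k\to\infty$, uniformly in $n$. Together with \eqref{eq:upper} for $A_{n,k}$, this shows that $\Xi(f,\{t\})=0$ almost surely for each $t>0$. Letting $k\to\infty$ in \eqref{eq:trunc} therefore gives
\[
E[e^{-\Xi(f,J)}\mid X]=\exp\Bigl(-\lim_k\Pi^{\gamma_k}(J)\Bigr).
\]
In particular the last limit is finite. Write $\gamma^f=h\gamma_0$, where $\gamma_0$ is a finite weighted sum of all the measures $\gamma_k|_{U_x}$ and $0\le h\le\infty$. Then $h\,\Pi^{\gamma_0}$ is locally finite, so $\gamma_0(h=\infty)=0$ by \eqref{eq:revuz}. Thus $\gamma^f$ is $\sigma$-finite and \eqref{eq:Z} holds. Lemma~\ref{lem:LK} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Note that $\Gamma(f/L)(M)\to0$ as $L\to\infty$, by dominated convergence.

Assume \eqref{eq:crit}; it is enough to assume it for $f,g\in\cD$. Then $\mathfrak c(f)=\Gamma f(M)$, so \eqref{eq:T} holds. Along any regular subsequence, \eqref{eq:reg2} gives $\gamma^f=\Gamma f$. Lemma~\ref{lem:tight}, Proposition~\ref{prop:ident} and Lemma~\ref{lem:LK} now yield $\Pi_n\Rightarrow\Xi^{\nu,N}$.

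Conversely, assume that $\Pi_n\Rightarrow\Xi^{\nu,N}$. By \eqref{eq:laplace} and \eqref{eq:revuz}, the right-hand side of \eqref{eq:lower} converges to a limit that is at most $C\delta\,\Gamma f(M)$. So $\mathfrak c(f)\le C\,\Gamma f(M)$, with $C$ depending only on $\supp f$, and \eqref{eq:T} follows. Along a regular subsequence, Lemma~\ref{lem:camp} with $G=1$ and a continuous $h_n=g$ gives
\begin{align*}
\int_J\int p(s,x,y)g(y)\,\gamma^f(dy)\,ds
&=\lim_kE^x\sum_{I\in\cI_k}\bigl(1-e^{-\Pi^{\Gamma f}(I)}\bigr)g(X_{t_I})\\
&=E^x\bigl[\Pi^{\Gamma f}(g,J)\bigr]=\int_J\int p(s,x,y)g(y)\,\Gamma f(dy)\,ds .
\end{align*}
The second equality uses dominated convergence, the right-continuity of $X$ and the absence of atoms. As $x$, $J$ and $g$ are arbitrary, $\gamma^f=\Gamma f$.

By \eqref{eq:reg2}, for given $f$ and $g$, every subsequence has a further subsequence along which \eqref{eq:crit} holds. Put $a_n(\alpha)\coloneqq\int g\,d\Gamma_n^\alpha f-\int g\,d\Gamma f$, which increases in $\alpha$. It follows that $\limsup_na_n(\alpha)\le0$ for every $\alpha$. If \eqref{eq:crit} failed, there would thus be $\varepsilon>0$ and $n_k\to\infty$ with $a_{n_k}(k)<-\varepsilon$. By monotonicity, \eqref{eq:crit} would fail along every subsequence of $(n_k)$, a contradiction.
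\end{proof}

\section{The role of the Kato condition}\label{sec:kato}

In this section we prove Theorem~\ref{thm:kato}. We first isolate the behaviour at time zero.

\begin{lem}\label{lem:zero}
Suppose that $(X_n,\Pi_n)$ converges to $(X,\Xi)$ from $x_n\to x$. The convergence holds up to time zero if and only if
\begin{equation}\label{eq:zero}
\lim_{\delta\to0}\limsup_nP_n^{x_n}(A_n(\delta)\ge\varepsilon)=0,\qquad\forall\varepsilon>0.
\end{equation}
\end{lem}

\begin{proof}
Necessity follows from the portmanteau theorem, since in that case $\Xi((0,\delta])$ is finite and tends to zero with $\delta$. Assume \eqref{eq:zero}. By lower semicontinuity, $\Xi((0,\delta))\to0$ in probability. By $J_1$ convergence, the paths $X_n$ up to a fixed time stay in a compact set with high probability. Hence $(X_n,\chi\Pi_n)\to(X,\chi\Xi)$ up to time zero, for every continuous cutoff $\chi(t)$ that vanishes near $0$. By \eqref{eq:zero} and \cite[Theorem~3.2]{Bill}, the cutoff can be removed.
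\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kato}]
(i) Put $u_n^\alpha(y)\coloneqq E_n^y[1-e^{-A_n^f(\ee_\alpha)}]$, so that $\Gamma_n^\alpha f=(1-u_n^\alpha)f\mu_n$. Since $f\mu_n\to f\mu$ weakly, condition \eqref{eq:crit} for the characteristics $(\mu,0)$ is equivalent to
\[
\lim_{\alpha\to\infty}\limsup_n\int u_n^\alpha f\,d\mu_n=0,\qquad\forall f\in C_c^+(M).
\]
By Lemma~\ref{lem:pot}, we may replace $u_n^\alpha$ by $1\wedge\cR_n^\alpha(f\mu_n)$. Each $f$ is dominated by a multiple of the indicator of a ball, and each such indicator is dominated by some $f$. So the condition is equivalent to \eqref{eq:Kbar}.

(ii) Condition \eqref{eq:K} implies \eqref{eq:Kbar}. Let $A_n^{(r)}$ be the PCAF of $\mu_n^{(r)}$. Its mean at time $\delta$ is at most $e\|\cR_n^{1/\delta}\mu_n^{(r)}\|_\infty$. For large $r$, it agrees with $A_n$ up to time $1$ with high probability. This gives \eqref{eq:zero}.

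For the converse we use an argument going back to Khas'minskii \cite{Khas}. Suppose that \eqref{eq:zero} holds for every $x_n\to x$, and fix $r,\varepsilon>0$. By compactness, there is $\delta>0$ such that $P_n^y(A_n(\delta)\ge\varepsilon)\le1/2$ for all large $n$ and all $y\in S_n$ in the closed ball of radius $r$. At the time when $A_n^{(r)}$ first exceeds $k\varepsilon$, the process lies in this ball. The strong Markov property gives $P_n^y(A_n^{(r)}(\delta)>k\varepsilon)\le2^{-k}$ for all $y\in S_n$ and $k\ge0$. Hence $\sup_yE_n^y[A_n^{(r)}(\delta)]\le2\varepsilon$. Summing over successive intervals of length $\delta$, we obtain $\|\cR_n^{1/\delta}\mu_n^{(r)}\|_\infty\le4\varepsilon$.
\end{proof}

\section{Collisions in the Bouchaud trap model}\label{sec:btm}

We prove Theorem~\ref{thm:btm} by checking \eqref{eq:crit} for the pair of walks on $M=\mathbb R^2$. We use the following case of Croydon's theorem \cite[Theorem~1.2]{Croydon} and of the local limit theorem in \cite[Sections~8.3 and~8.4]{Noda}.
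\begin{itemize}
\item[(F)] Let $s_n\to\infty$, and let $\tau^{(n)}$ be environments such that $s_n^{-1}\sum_i\tau_i^{(n)}\delta_{i/s_n}\to\bar\tau\Leb$ vaguely. With these reference measures, the walks $Y(s_n^2t)/s_n$ satisfy Assumption~\ref{ass}, with limit $X^1$.
\end{itemize}
By the law of large numbers and the continuity of the limit, the pair $(X_n^1,X_n^2)$ satisfies Assumption~\ref{ass} almost surely. Put $\sigma_x\coloneqq\tau_x/b_n$. The smooth measure $\mu_n$ of $\Pi_n$ gives mass $\sigma_x^2/\ell_n$ to the point $(x/n,x/n)$.

\subsection{Green function estimates}

Let $q(t,x,y)\coloneqq P^x(Y_t=y)/\tau_y$. The $\alpha$-resolvent density of the rescaled pair between $(x/n,x/n)$ and $(y/n,y/n)$ is
\[
G(x,y)\coloneqq\int_0^\infty e^{-\alpha t/n^2}q(t,x,y)^2\,dt .
\]

\begin{lem}\label{lem:green}
For all environments, $\alpha\ge1$, $n\ge2$ and $x\ne y$,
\[
G(x,x)\le C\log n,\qquad G(x,y)\le C\alpha^{-1/4}(n/|x-y|)^{1/2}.
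\]
\end{lem}

\begin{proof}
The function $g_\lambda(x,y)\coloneqq\int_0^\infty e^{-\lambda t}q(t,x,y)\,dt$ is the Green function of $\lambda\tau-\Delta$, where $\Delta$ is the discrete Laplacian. As $\tau\ge1$, it is bounded by the Green function of $\lambda-\Delta$. Therefore
\[
g_\lambda(x,y)\le(\lambda^2+4\lambda)^{-1/2}(1+\sqrt\lambda)^{-|x-y|}.
\]
Since $q(t,x,x)$ decreases in $t$, we get $q(t,x,x)\le(e/t)\,g_{1/t}(x,x)\le Ct^{-1/2}$. By the Cauchy--Schwarz inequality, the same bound holds for $q(t,x,y)$. Writing $t^{-1/2}=\pi^{-1/2}\int_0^\infty\lambda^{-1/2}e^{-\lambda t}\,d\lambda$, we obtain
\[
G(x,y)\le C\int_0^\infty\lambda^{-1/2}g_{\lambda+\alpha/n^2}(x,y)\,d\lambda .
\]
The first bound follows. For the second, use $g_\lambda(x,y)\le\lambda^{-3/4}|x-y|^{-1/2}$.
\end{proof}

\begin{lem}\label{lem:deep}
Fix $R,\varepsilon>0$ and $\alpha\ge1$. Call $x$ \emph{deep} if $|x|\le Rn$ and $\sigma_x\ge\varepsilon$. Then $G(x,x)/\ell_n\to1$ uniformly over deep sites, in probability.
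\end{lem}

\begin{proof}
We have $b_n=n^{1/\beta+o(1)}$ and $\mathbf P(\tau_0\ge u)\le2\psi(u)$. So the expected number of deep sites is $O(\log n)$, and $\log\tau_x/\log n\to1/\beta$ uniformly over them, in probability. Fix $\beta'\in(1,\beta)$. Doob's inequality for the reverse martingale of averages and the von Bahr--Esseen inequality \cite{vBE} give, for every $\eta>0$,
\[
\mathbf P\Bigl(\sup_{k\ge n^{1/4}}\Bigl|\frac1k\sum_{i=1}^k\tau_{x\pm i}-\bar\tau\Bigr|>\eta\Bigr)\le C_\eta\,n^{(1-\beta')/4}.
\]
These events are independent of $\tau_x$. Hence the suprema tend to zero uniformly over deep sites, in probability.

Consider deterministic environments with these two uniformity properties. Put $t_x\coloneqq\tau_x^2\log\log n$. For any choice of a deep site $x=x(n)$ and a time $t=t(n)\ge t_x$, the measures $t^{-1/2}\sum_i\tau_{x+i}\delta_{i/\sqrt t}$ converge vaguely to $\bar\tau\Leb$. By (F), $\sqrt t\,q(t,x,x)\to(4\pi\bar\tau)^{-1/2}$, and the convergence is uniform over such choices. For $t\le t_x$ we use $q(t,x,x)\le1/\tau_x$. Therefore
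\[
G(x,x)=O(\log\log n)+\frac{1+o(1)}{4\pi\bar\tau}\int_{t_x}^\infty e^{-\alpha t/n^2}\frac{dt}t=(1+o(1))\,\ell_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:btm}}

Fix $f,g\in\cD$ and $\alpha\in\mathbb N$. Write $f_x$, $g_x$ and $\Gamma_x$ for the values of $f$ and $g$ and the mass of $\Gamma_n^\alpha f$ at $(x/n,x/n)$. Lemma~\ref{lem:pot} gives
\[
\Gamma_x=\ell_n^{-1}f_x\sigma_x^2\Bigl(1-\sum_yG(x,y)\Gamma_y\Bigr).
\]
Moving the diagonal term to the left, we get
\[
\Gamma_x=k_x\Bigl(1-\sum_{y\ne x}G(x,y)\Gamma_y\Bigr),\qquad k_x\coloneqq\frac1{\ell_n}\cdot\frac{f_x\sigma_x^2}{1+f_x\sigma_x^2\,G(x,x)/\ell_n}.
\]
Consequently,
\begin{equation}\label{eq:kx}
0\le k_x-\Gamma_x\le k_x\sum_{y\ne x}G(x,y)k_y .
\end{equation}

Put $\bar k_x\coloneqq\ell_n^{-1}f_x\sigma_x^2/(1+f_x\sigma_x^2)$. Then
\begin{equation}\label{eq:ratio}
\max_{x:\,f_x>0}|k_x/\bar k_x-1|\to0\qquad\text{in probability.}
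\end{equation}
Indeed, the ratio is $1+O(\varepsilon^2)$ when $\sigma_x<\varepsilon$, by Lemma~\ref{lem:green}, and Lemma~\ref{lem:deep} handles the other sites. The variables $\bar k_x$ are independent and bounded by $1/\ell_n$. By regular variation and monotonicity of $\psi$,
\[
n\,\mathbf E\bar k_x=\psi(b_n/\sqrt{f_x})/\psi(b_n)=f_x^{\beta/2}+o(1),
\]
uniformly over the sites with $f_x>0$. Chebyshev's inequality gives
\begin{equation}\label{eq:lln}
\sum_xg_x\bar k_x\to\int g(y,y)f(y,y)^{\beta/2}\,dy\qquad\text{in probability.}
\end{equation}
Moreover, the variables
\[
V_n\coloneqq\sum_{x\ne y}\bar k_x\bar k_y\Bigl(\frac n{|x-y|}\Bigr)^{1/2}+\sum_{y\ne0}\bar k_y\Bigl(\frac n{|y|}\Bigr)^{1/2}
\]
have bounded expectations, and $\sigma_0\to0$ in probability.

Take any subsequence. By the Skorohod representation theorem, along a further subsequence we can couple one copy of the environment for each $n$ so that the following hold almost surely: Assumption~\ref{ass}, $\sigma_0\to0$, and, for all $f,g\in\cD$ and $\alpha\in\mathbb N$, the convergences \eqref{eq:ratio} and \eqref{eq:lln} and the bound $\sup_nV_n<\infty$. It suffices to prove convergence for such a realization.

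By \eqref{eq:kx} and Lemma~\ref{lem:green},
\[
\limsup_n\sum_x(k_x-\Gamma_x)\le C\alpha^{-1/4}\sup_nV_n .
\]
So \eqref{eq:crit} holds for $f,g\in\cD$, with $\Gamma f=f^{\beta/2}\Leb$ on the diagonal. Lebesgue measure on the diagonal is smooth for planar Brownian motion. If $\beta=2$, the characteristics are $(\Leb,0)$. If $\beta<2$, then $\nu=0$, and $N$ is the product of $\Leb$ and the L\'evy measure of the standard $\beta/2$-stable subordinator. Theorem~\ref{thm:crit} gives convergence at positive times.

Finally, start the pair at the origin. By Lemmas~\ref{lem:pot} and~\ref{lem:green}, for large $n$,
\[
E\bigl[1-e^{-A_n^f(\ee_\alpha)}\bigr]=\sum_yG(0,y)\Gamma_y\le C\sigma_0^2+C\alpha^{-1/4}V_n .
\]
Taking $f=1$ near the origin gives \eqref{eq:zero}. Lemma~\ref{lem:zero} completes the proof.\qed

\section{Collisions on critical Galton--Watson trees}\label{sec:gw}

Theorem~\ref{thm:gw} asserts convergence up to time zero from all starting points. In view of Theorem~\ref{thm:kato}(ii), the uniform Kato condition has to be verified. The obstacle is the set of vertices of large degree. We show that such a vertex is adjacent to many separate pieces of the tree, which makes its heat kernel small.

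\subsection{The geometry of the tree}

List the vertices in depth-first order as $v_0,\dots,v_{n-1}$, and let $H_i$ be the height of $v_i$. Put $\theta\coloneqq1/\beta$ and $\Delta_y\coloneqq\deg(y)/B_n$. The sequence $B_n$ is regularly varying with index $\theta$. We use three known facts.
\begin{itemize}
\item[(T1)] After a uniform cyclic shift, the offspring numbers are distributed as $(\xi_i)_{i\le n}$ conditioned on $\sum_i\xi_i=n-1$. By the local limit theorem, any $n/2$ or fewer of these coordinates have a density at most $C$ with respect to the unconditioned law.
\item[(T2)] The \L ukasiewicz path divided by $B_n$ and the height process multiplied by $B_n/n$ converge jointly to a stable excursion $\mathbf x$ and its continuous height function, which codes $\mathcal T$ \cite{Duq}.
\item[(T3)] For $0<\gamma<1-\theta$, the variables $\max_{i\ne j}(B_n/n)\,|H_i-H_j|\,(n/|i-j|)^\gamma$ are tight \cite{Marzouk}.
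\end{itemize}

We first justify the convergence of $(T_n,m_n,w_n)$; for finite variance see also \cite[Theorem~9.23]{Noda}. Transfer the measures to $[0,1]$ by $v_i\mapsto i/n$. By (T1) and the law of large numbers, $m_n\to2\Leb$. If $\beta=2$, the truncated second moment is slowly varying, and the same argument gives $w_n\to c\Leb$ with $c=\lim_nnB_n^{-2}\mathbf E[(\xi_1+1)^2\wedge B_n^2]$. If $\beta<2$, the vertices with $\Delta_y\le\varepsilon$ have expected $w_n$-mass at most $C\varepsilon^{2-\beta}+o(1)$, by (T1) and Karamata's theorem. So (T2) gives $w_n\to\sum_s(\mathbf x_s-\mathbf x_{s-})^2\delta_s$, jointly with the height process. Projecting to the trees yields the asserted convergence.

A \emph{window} $W$ is a set of vertices with consecutive indices. Its \emph{hull} $\overline W$ is the union of $W$ and the geodesics $[v_{i-1},v_i]$ with $v_i\in W$ and $i\ge1$. The hull is a subtree, and it contains the parent of every non-root vertex of $W$. The geodesics $[v_{i-1},v_i]$ are consecutive pieces of the contour of the tree, so each edge lies on at most two of them. Put $\eta\coloneqq(1-\theta)/32\le1/64$.

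\begin{lem}\label{lem:windows}
For each $\varepsilon>0$ there is $K$ such that, for large $n$, the following holds with probability at least $1-\varepsilon$. For all $h\in[1/n,1/100]$ and all windows $W$ with at most $4hn$ vertices:
\begin{enumerate}
\item $\diam\overline W\le K(n/B_n)\,h^{1-\theta-\eta}$ in the graph metric;
\item no vertex has more than $KB_nh^{\theta-\eta}$ children in $W$;
\item $\sum_{y\in W}(\Delta_y^2\wedge h^{2\theta})\le Kh^{2\theta-\eta}$.
\end{enumerate}
\end{lem}

\begin{proof}
The diameter of $\overline W$ is at most $2$ plus twice the oscillation of $H$ over $W$ and the preceding vertex. So (i) follows from (T3).

For (ii) and (iii) it suffices to treat $h=2^{-j}\in[1/n,1/50]$. Choose $O(1/h)$ cyclic intervals of a common length $L\asymp hn$, with $L\le n/2$, such that every cyclic interval of at most $4hn$ indices lies in one of them. By (T1), we may treat each as an i.i.d.\ sequence. Potter's bound gives $B_L\le CB_nh^{\theta-\eta/4}$.

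If a vertex has $k$ children in $W$, then the walk with steps $\xi_i-1$ descends by $k-1$ within $W$. By the functional limit theorem, there is an integer $d\le CB_L$ such that a descent by $d$ within $L$ steps has probability at most $1/e$. The walk has no downward jumps larger than $1$. By the strong Markov property, a descent by $ld$ within $L$ steps thus has probability at most $e^{-l}$. So (ii) fails on a given interval with probability at most $C\exp(-cKh^{-\eta/2})$.

The independent variables $1\wedge((\xi_i+1)/(B_nh^\theta))^2$ lie in $[0,1]$. Since $L\,\mathbf E[1\wedge((\xi_1+1)/B_L)^2]\le C$, the sum of $L$ of them has mean at most $Ch^{-\eta/2}$. By the exponential Markov inequality, (iii) fails on a given interval with probability at most $C\exp(Ch^{-\eta/2}-Kh^{-\eta})$. Summed over the intervals and over $j$, both bounds tend to zero as $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gw}}

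Let $p_n$ now denote the heat kernel of a single rescaled walk with respect to $m_n$. Its Dirichlet form is
\[
\mathcal E(u)=\frac n{B_n}\sum_{\text{edges }\{x,y\}}(u(x)-u(y))^2 .
\]
The spaces $(T_n,m_n,w_n)$ converge to a compact limit, and $m$ has full support. In this situation \cite[Theorem~9.8]{Noda} gives all the assertions, provided that
\[
\max_{x_1,x_2}\int_0^\delta\sum_y\Delta_y^2\,p_n(t,x_1,y)\,p_n(t,x_2,y)\,dt
\]
tends to zero in probability as $n\to\infty$ and then $\delta\to0$. By the Cauchy--Schwarz inequality, we may take $x_1=x_2$. We work on the event of Lemma~\ref{lem:windows}, with constants depending on $K$, and prove that
\begin{equation}\label{eq:gwgoal}
\max_x\int_0^\delta\sum_y\Delta_y^2\,p_n(t,x,y)^2\,dt\le C\delta^{1/24}+o(1),\qquad\delta\le10^{-3}.
\end{equation}
Parts (ii) and (iii) of the lemma with $h=1/100$ give $\max_y\Delta_y\le C$ and $\sum_y\Delta_y^2\le C$. The integrand in \eqref{eq:gwgoal} is at most $(n/B_n)^2$. So the times $t\le t_n\coloneqq n^{\theta-2}$ contribute at most $n^{-\theta+o(1)}$.

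\medskip\noindent\emph{Step 1: heat kernel bounds.}
For $t\in[t_n,\delta]$, define $h\in[1/n,1/100]$ by $t=h^{2-\theta}$. Note that $h\le t^{2/3}$. Partition the tree into windows with between $hn$ and $4hn$ vertices. Each window has $m_n(W)\ge h$, so $\min_Wu^2\le h^{-1}\int_Wu^2\,dm_n$ for every function $u$. By Lemma~\ref{lem:windows}(i), the squared oscillation of $u$ on $\overline W$ is at most $Kh^{1-\theta-\eta}$ times the energy of $u$ on $\overline W$. Each edge lies in at most two hulls, and hence
\[
\sum_W\max_{\overline W}u^2\le2h^{-1}\int u^2\,dm_n+4Kh^{1-\theta-\eta}\mathcal E(u).
\]
Take $u=p_n(t,x,\cdot)$. By the spectral theorem, $\int u^2\,dm_n\le p_n(t,x,x)$ and $\mathcal E(u)\le t^{-1}p_n(t,x,x)$. Thus
\begin{equation}\label{eq:star}
\sum_W\max_{y\in\overline W}p_n(t,x,y)^2\le Ch^{-1-\eta}p_n(t,x,x).
\end{equation}
If $x$ lies in $k$ hulls, the left-hand side is at least $k\,p_n(t,x,x)^2$. We have $k\ge1$, and $k\ge c\Delta_xh^{-\theta+\eta}$ by Lemma~\ref{lem:windows}(ii). Therefore
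\begin{equation}\label{eq:hub}
p_n(t,x,x)\le C\min\bigl\{h^{-1-\eta},\ \Delta_x^{-1}h^{\theta-1-2\eta}\bigr\}.
\end{equation}

\medskip\noindent\emph{Step 2: small degrees.}
By Lemma~\ref{lem:windows}(iii), \eqref{eq:star} and \eqref{eq:hub},
\[
\sum_{y:\,\Delta_y\le h^\theta}\Delta_y^2\,p_n(t,x,y)^2\le Ch^{2\theta-2-3\eta}=Ct^{-1}h^{\theta-3\eta}\le Ct^{-23/24}.
\]

\medskip\noindent\emph{Step 3: large degrees.}
For $\Delta$ a power of two, let $V_\Delta\coloneqq\{y:\Delta/2<\Delta_y\le\Delta\}$. There are $O(\log n)$ non-empty classes, all with $\Delta\le C$. A vertex of $V_\Delta$ is left out of Step~2 only if $t\le t_\Delta\coloneqq\Delta^{(2-\theta)/\theta}$. It remains to bound $\sum_\Delta\max_xQ_\Delta(x)$, where
\[
Q_\Delta(x)\coloneqq\int_0^{\delta\wedge t_\Delta}\sum_{y\in V_\Delta}\Delta_y^2\,p_n(t,x,y)^2\,dt .
\]
This is the mean of an additive functional of the pair of walks, which increases only when both are at the same vertex of $V_\Delta$. By the strong Markov property, the maximum of $Q_\Delta$ is attained in $V_\Delta$.

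So let $x\in V_\Delta$ and $t_n\le t\le\delta\wedge t_\Delta$. Then $h^\theta\le\Delta$, and by Lemma~\ref{lem:windows}(iii) each window contains at most $4Kh^{-\eta}$ vertices of $V_\Delta$. By \eqref{eq:star} and \eqref{eq:hub}, the integrand is at most
\[
C\Delta^2\cdot h^{-\eta}\cdot h^{-1-\eta}\cdot\Delta^{-1}h^{\theta-1-2\eta}=Ct^{-1}\Delta\,h^{-4\eta}.
\]
On the other hand, $p_n(t,x,y)^2\le p_n(t,x,x)\,p_n(t,y,y)$. By \eqref{eq:hub} and $\sum_y\Delta_y^2\le C$, the integrand is also at most $Ct^{-1}\Delta^{-2}h^{\theta-4\eta}$. The geometric mean of these two bounds, with weights $3/4$ and $1/4$, is
\[
Ct^{-1}\Delta^{1/4}h^{\theta/4-4\eta}\le Ct^{-1}\Delta^{1/4}h^{1/16}\le C\Delta^{1/4}t^{-23/24}.
\]
Hence $\max_xQ_\Delta(x)\le C\Delta^{1/4}\delta^{1/24}+n^{-\theta+o(1)}$. Summing over the classes proves \eqref{eq:gwgoal}.\qed

\end{document}
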